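\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fD}{\mathfrak D}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\cC}{\mathcal C}
\newcommand{\ten}{\otimes}
\newcommand{\fml}{[\![\hbar]\!]}
\newcommand{\Uh}{U_\hbar}
\newcommand{\DY}{\mathsf{DY}}
\newcommand{\aDY}{\mathsf{DY}^{\mathrm{adm}}}
\newcommand{\Cas}{\mathsf{Cas}}
\newcommand{\LBA}{\mathsf{LBA}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
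\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\title[The Etingof--Kazhdan equivalence beyond split embeddings]
{Functoriality of the Etingof--Kazhdan equivalence beyond split embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field of characteristic zero. Appel and Toledano Laredo proved
that the Etingof--Kazhdan equivalence, which relates Drinfeld--Yetter modules
over a Lie bialgebra and over its quantisation, is functorial for split
embeddings. We remove the splitting hypothesis. First, we show that the
equivalence commutes with induction along every morphism of Lie bialgebras.
This gives back the split case, together with a closed formula for its
composition isomorphisms. Second, in finite dimension, we classify all tensor
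functors between Drinfeld categories which preserve underlying modules. They
correspond to solutions of a relative Yang--Baxter equation and form a
$2$--functor. This $2$--functor is compatible with the quantisation of every
Lie bialgebra morphism between quasitriangular Lie bialgebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Fix a field $k$ of characteristic zero and a Drinfeld associator $\Phi$ over
$k$, and put $K=k\fml$. From $\Phi$, Etingof and Kazhdan obtain a functor
$\fb\mapsto\Uh\fb$ from the category $\LBA(k)$ of Lie bialgebras to that of
quantised enveloping algebras \cite{EK1,EK2}. The representation theories of
$\fb$ and $\Uh\fb$ are related by a braided tensor equivalence
\[F_\fb:\DY^\Phi_\fb\longrightarrow\aDY_{\Uh\fb}\]
from Drinfeld--Yetter modules over $\fb$, with constraints deformed by $\Phi$,
to admissible Drinfeld--Yetter modules over $\Uh\fb$ \cite{EK6,ATL1}.

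\subsection{}\label{ss:ATL}

Appel and Toledano Laredo studied how $F_\fb$ depends on $\fb$. A \emph{split
embedding} is a pair of morphisms $i:\fa\to\fb$, $p:\fb\to\fa$ with $pi=\id$.
It defines a restriction functor $\Res$, which pulls actions back along $i$
and pushes coactions forward along $p$. The main result of
\cite[\S1.6--1.7]{ATL1} is that $\Res$ can be made into a tensor functor
$T_{\fa\fb}:\DY^\Phi_\fb\to\DY^\Phi_\fa$, and that there are monoidal
isomorphisms
\[u_{\fa\fb\fc}:T_{\fa\fb}T_{\fb\fc}\to T_{\fa\fc},\qquad
v_{\fa\fb}:F_\fa T_{\fa\fb}\to\Res F_\fb\]
such that $u$ is associative and
\begin{equation}\label{eq:cylinder}
v_{\fa\fc}\circ u_{\fa\fb\fc}=v_{\fb\fc}\circ v_{\fa\fb}.
\end{equation}
In other words, $F$ is an equivalence of $2$--functors on the category of split
embeddings. (As in \cite{ATL1}, a $2$--functor need only preserve composition
and identities up to coherent isomorphism.) This result underlies their work on
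Coxeter categories \cite{ATL2,ATL3}.

It leaves two questions. The first is whether a splitting is needed. The second
is raised in \cite[\S1.9]{ATL1}, where $u$ is defined by
\eqref{eq:cylinder}: can it be constructed without quantisation? We answer
both.

\subsection{}\label{th:A}

A general morphism $f:\fa\to\fb$ gives no restriction functor on
Drinfeld--Yetter modules, but it does give an induction functor
$f_!V=U\fb\ten_{U\fa}V$. Recall that a functor $G$ is \emph{oplax} if it comes
with coherent maps $G(V\ten W)\to GV\ten GW$ and $G\mathbf 1\to\mathbf 1$, which
need not be invertible.

\begin{theorem}
Let $f:\fa\to\fb$ be an arbitrary morphism of Lie bialgebras, of any dimension.
\begin{enumerate}
\item Induction defines braided oplax functors
\[f_!:\DY^\Phi_\fa\to\DY^\Phi_\fb,\qquad
(\Uh f)_!:\aDY_{\Uh\fa}\to\aDY_{\Uh\fb}.\]
Both assignments are $2$--functors on $\LBA(k)$.
\item There are canonical isomorphisms of oplax functors
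$\chi_f:(\Uh f)_!F_\fa\to F_\fb f_!$, compatible with composition and
identities.
\end{enumerate}
Thus $F$ is an equivalence of $2$--functors on the whole of $\LBA(k)$.
\end{theorem}

\subsection{}\label{co:split}

This contains the theorem recalled in \S\ref{ss:ATL}, and answers the second
question. For a split embedding $(i,p)$, put $L_{\fa\fb}=i_!K$, and let $\ell$
be its generating vector.

\begin{corollary}
The functor $T_{\fa\fb}=p_!(L_{\fa\fb}\ten-)$ is a tensor functor whose
underlying functor is $\Res$. The statements of \S\ref{ss:ATL} hold for it,
with $u_{\fa\fb\fc}$ given on $V\in\DY^\Phi_\fc$ by
\begin{equation}\label{eq:u}
u_{\fa\fb\fc}^{-1}(x)=
\big[\Phi(\hbar\Omega^{12},\hbar\Omega^{23})(\ell\ten\ell\ten x)\big].
\end{equation}
Here $\Omega$ is the Casimir operator of $\DY_\fc$, and $[\,\cdot\,]$ is the
quotient map from $L_{\fa\fc}\ten L_{\fb\fc}\ten V$ to $T_{\fa\fb}T_{\fb\fc}V$.
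\end{corollary}

By \eqref{eq:cylinder}, this $2$--functor is equivalent to that of \cite{ATL1}.

\subsection{}\label{th:B}

Induction is not a tensor functor in general, so one would also like to know
exactly which restriction functors are. If $\fb$ is finite--dimensional,
$\DY_\fb$ is the category of modules over its double $\g_\fb$, and every Lie
algebra homomorphism $\g_\fa\to\g_\fb$ gives a restriction functor. We treat a
more general situation.

A \emph{Casimir Lie algebra} $(\g,t)$ is a Lie algebra which is free of finite
rank over $K$, together with a symmetric invariant tensor $t\in\g\ten\g$. Its
topologically free modules form the Drinfeld category $\Rep^\Phi\g$, with
braiding $(1\,2)e^{\hbar t/2}$ and associativity constraint
$\Phi(\hbar t^{12},\hbar t^{23})$. Put
\[\CYB(x)=[x^{12},x^{13}]+[x^{12},x^{23}]+[x^{13},x^{23}].\]
We write $f(x)$ for the image of a tensor $x$ under a tensor power of $f$.
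Define a $2$--category $\Cas$ as follows.
\begin{itemize}
\item Its objects are the Casimir Lie algebras.
\item A morphism $(\h,s)\to(\g,t)$ is a pair $(f,\lambda)$, where $f:\h\to\g$
is a Lie algebra homomorphism and $\lambda\in\wedge^2\g$ is an
$f(\h)$--invariant solution of
\begin{equation}\label{eq:rYB}
\CYB(\lambda)+\tfrac14\CYB(t)=\tfrac14f(\CYB(s)).
\end{equation}
Composition is given by $(g,\mu)\circ(f,\lambda)=(gf,\mu+g(\lambda))$.
\item The $2$--morphisms from $(f,\lambda)$ are the elements $e^x$, with
$x\in\hbar\g$. The target of $e^x$ is $(e^{\ad x}f,e^{\ad x}\lambda)$.
\end{itemize}
Call a functor \emph{concrete} if it is the identity on underlying
$K$--modules and linear maps. This imposes no condition on a tensor structure.

\begin{theorem}\hfill
\begin{enumerate}
\item There is a contravariant $2$--functor from $\Cas$ to tensor categories
which takes $\g$ to $\Rep^\Phi\g$, the $2$--morphism $e^x$ to its action, and
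$(f,\lambda)$ to the restriction functor $f^*$ with a tensor structure
\[J_{f,\lambda}=1+\tfrac\hbar2\lambda-\tfrac\hbar4(t-f(s))+O(\hbar^2).\]
\item For all $\h$ and $\g$, it induces an equivalence from the groupoid
$\Cas(\h,\g)$ to the groupoid of all concrete tensor functors
$\Rep^\Phi\g\to\Rep^\Phi\h$ and all monoidal isomorphisms between them.
\end{enumerate}
\end{theorem}

\subsection{}\label{co:criterion}

In particular, we obtain the exact condition which replaces splitness.

\begin{corollary}
Suppose that $(\h,s)$, $(\g,t)$ and the homomorphism $f:\h\to\g$ are defined
over $k$. The following are equivalent.
\begin{enumerate}
\item The functor $f^*:\Rep^\Phi\g\to\Rep^\Phi\h$ has a tensor structure.
\item Some concrete tensor functor reduces to $f^*$ modulo $\hbar$.
\item Equation \eqref{eq:rYB} has an $f(\h)$--invariant solution over $k$.
\end{enumerate}
If $s=r_\h+r_\h^{21}$ for a classical $r$--matrix $r_\h$, these hold if and only
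if $t=r_\g+r_\g^{21}$ for a classical $r$--matrix $r_\g$ which makes $f$ a
morphism of Lie bialgebras.
\end{corollary}

For example, take $\mathfrak{so}_3\subset\mathfrak{sl}_3$ with $t\neq0$. Then
$\wedge^2\mathfrak{sl}_3$ has no nonzero $\mathfrak{so}_3$--invariants, and
$\CYB(t)\notin\wedge^3\mathfrak{so}_3$. So restriction has no tensor structure,
whatever $s$ is.

\subsection{}\label{th:C}

Let $(\g,r_\g)$ be a finite--dimensional quasitriangular Lie bialgebra over $k$,
and put $t=r_\g+r_\g^{21}$. A $\g$--module is a Drinfeld--Yetter module for the
coaction $x\mapsto r_\g(1\ten x)$. Applying $F_\g$ and forgetting the coaction
gives a tensor equivalence $E_\g:\Rep^\Phi\g\to\Rep\Uh\g$.

A Lie bialgebra morphism $f:\h\to\g$ between two such objects need not preserve
$r$--matrices. It defines a morphism $(f,\lambda)$ in $\Cas$, where $\lambda$ is
the antisymmetric part of $r_\g-f(r_\h)$. Let $T_f$ be the corresponding tensor
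functor.

\begin{theorem}
There are monoidal isomorphisms $v_f:E_\h T_f\to(\Uh f)^*E_\g$, compatible with
composition. Thus $E$ is an equivalence of $2$--functors on the category of
finite--dimensional quasitriangular Lie bialgebras and all Lie bialgebra
morphisms between them.
\end{theorem}

A split embedding gives such a morphism, namely $i\oplus p^*:\g_\fa\to\g_\fb$,
and it is isometric. A non--isometric example is the inclusion of $\g_\fb$ in
its own double. By Corollary \ref{co:criterion}, every homomorphism of doubles
whose restriction functor has a tensor structure is covered by the theorem, for
a suitable $r$--matrix on the target.

Theorems \ref{th:B} and \ref{th:C} require finite rank, and we make no claim
about non--split restriction functors between infinite--dimensional doubles.

\subsection{}

We now describe the proofs and their relation to earlier work.

Theorem \ref{th:A} follows quickly from the description of $F_\fb$ by universal
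formulae \cite{EK2,EK6}, \cite[\S6]{ATL1}, once one considers maps between
modules over different Lie bialgebras. For Hopf algebras, the braided oplax
structure on induction is known \cite{FLP}. The idea of tensoring with a
cocommutative coalgebra and then taking coinvariants is due to \v Severa
\cite{Sev}; see also \cite{LS}. It is applied to a single split pair in
\cite[\S8]{ATL1}. The rigidity theorem of \cite{ATL3} characterises the
universal isomorphism $u$ by a cohomological argument, whereas \eqref{eq:u} is
explicit.

For Theorem \ref{th:B}(1), we factor $f$ through a larger Lie algebra with a
triangular decomposition over $\h$, and apply \v Severa's construction there.
This Lie algebra is built from Drinfeld's double of a quasi--Lie bialgebra
\cite{Dr2}, and is a form of Majid's double bosonisation \cite{Maj}. Its version
for a chain of morphisms, which controls composition, is close to the mixed
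products of Lu and Mouquin \cite{LM}. Part (2) uses co--Hochschild obstruction
theory, as in \cite{Dr2}.

Several special cases of Theorem \ref{th:B} are known. When $\h=0$, it concerns
the quantisation and classification of $r$--matrices \cite{Dr1,EK1,Hal}.
Automorphisms with $s=t=0$ are treated in \cite{Dav}, and a related
classification of dynamical twists in \cite{Cal}. Enriquez and Halbout quantise
quasi--Lie bialgebras compatibly with twists \cite{EH}, and \eqref{eq:rYB} is an
instance of the twisting equation. We do not use their result. The additional
points here are that the homomorphism $f$ stays undeformed, that composition is
preserved coherently, and that all concrete tensor functors are obtained.

\subsection{Outline of the paper}

Section \ref{s:ind} recalls what we need about quantisation and proves Theorem
\ref{th:A}. Section \ref{s:split} treats split embeddings. The $2$--functor of
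Theorem \ref{th:B} is constructed in Section \ref{s:res}, and the classification
is carried out in Section \ref{s:class}. Section \ref{s:qt} proves Theorem
\ref{th:C}.

\section{Induction and Etingof--Kazhdan quantisation}\label{s:ind}

\subsection{Conventions}

Except in Section \ref{s:res}, $K$--modules are topologically free, that is of
the form $V_0\fml$ with $V_0$ a discrete vector space, and tensor products are
completed. (Topological spaces $V_0$ are also allowed in \cite{ATL1}; we do not
need them.) This category has internal Homs. It also has cokernels, obtained by
dividing the usual cokernel by its torsion and completing. Relative tensor
products $B\ten_AV$ are cokernels in this sense, so $B\ten_A-$ is left adjoint
to restriction.

Associativity constraints go from $(U\ten V)\ten W$ to $U\ten(V\ten W)$, so that
$\Phi(x,y)=1+\frac1{24}[x,y]+\cdots$. The tensor structure of a functor $F$ goes
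from $FV\ten FW$ to $F(V\ten W)$.

\subsection{Drinfeld--Yetter modules}

We follow the conventions of \cite[\S2]{ATL1}. A Drinfeld--Yetter module over
$\fb$ has a left action $\pi$ and a right coaction $\pi^*(v)=v_{-1}\ten v_0\in
\fb\ten V$. Writing $\delta(x)=x'\ten x''$, these satisfy
\begin{equation}\label{eq:DY}
\pi^*(xv)=v_{-1}\ten xv_0+[x,v_{-1}]\ten v_0-x'\ten x''v.
\end{equation}
Put $r(v\ten w)=w_{-1}v\ten w_0$ and $\Omega=r+r^{21}$. The constraints of
$\DY^\Phi_\fb$ are $(1\,2)e^{\hbar\Omega/2}$ and
$\Phi(\hbar\Omega^{12},\hbar\Omega^{23})$.

Over a quantised enveloping algebra $B$, the associativity constraint is
trivial, and the compatibility condition and braiding are
\begin{equation}\label{eq:DYq}
\pi^*(bv)=b_3v_{-1}S^{-1}(b_1)\ten b_2v_0,\qquad
\beta(v\ten w)=w_0\ten w_{-1}v.
\end{equation}
A module is admissible if and only if $\pi^*(v)\equiv1\ten v$ modulo $\hbar$
\cite[\S2.21]{ATL1}.

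\subsection{The equivalence}\label{ss:EK}

We use the following facts from \cite{EK2,EK6} and
\cite[\S2.23--2.24, \S6.14--6.17]{ATL1}. As a $K$--module $\Uh\fb=U\fb\fml$, and
$\Uh f=Uf$. The braided tensor equivalence $F_\fb$ may be taken to be concrete,
with the following properties.
\begin{enumerate}
\item[(E1)] The action and coaction on $F_\fb V$, and the tensor structure
$J^\fb$, are power series in $\hbar$ with universal coefficients. That is,
after identifying $U\fb$ with $S\fb$, each coefficient is given on each
symmetric power by a finite expression in the bracket, the cobracket, $\pi$,
$\pi^*$ and permutations.
\item[(E2)] The constant term of the action is the action of $U\fb$, and that
of $J^\fb$ is the identity. The coaction is
$v\mapsto1\ten v+\hbar\pi^*(v)+O(\hbar^2)$.
\end{enumerate}

\subsection{Maps over a morphism}\label{ss:fmaps}

Let $f:\fa\to\fb$ be a morphism, $V\in\DY^\Phi_\fa$ and $W\in\DY^\Phi_\fb$. A
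$K$--linear map $\psi:V\to W$ is an \emph{$f$--map} if
\[\psi\circ\pi=\pi\circ(f\ten\psi),\qquad
\pi^*\circ\psi=(f\ten\psi)\circ\pi^*.\]
A tensor product of $f$--maps is an $f$--map. It commutes with $r$, and
therefore with the associativity and commutativity constraints. The same
formulae define $g$--maps for a morphism $g$ of quantised enveloping algebras,
and their tensor products again commute with the constraints.

\begin{proposition}
A linear map $\psi:V\to W$ is an $f$--map if and only if it is a $\Uh f$--map
$F_\fa V\to F_\fb W$. If $\psi,\psi'$ are $f$--maps, then
$J^\fb\circ(\psi\ten\psi')=(\psi\ten\psi')\circ J^\fa$.
\end{proposition}

\begin{proof}
Universal expressions commute with $f$--maps. By (E1), this proves the direct
implication and the last assertion.

Conversely, let $\psi$ be a $\Uh f$--map. Suppose that it is an $f$--map modulo
$\hbar^n$, which is vacuous for $n=0$. Since $V/\hbar^nV$ and $W/\hbar^nW$ are
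Drinfeld--Yetter modules in $k$--vector spaces, $\psi$ commutes modulo $\hbar^n$
with every universal expression. By (E1) and (E2), the quantum action of
$\fa\subset U\fa$ has the form $\pi+\hbar P$, where $P$ is a series of universal
expressions. Hence $\psi$ commutes with $\pi$ modulo $\hbar^{n+1}$.

Similarly, the quantum coaction has the form $1\ten\id+\hbar(\pi^*+\hbar P^*)$.
As $U\fb\ten W$ has no torsion, $\psi$ commutes with $\pi^*+\hbar P^*$, and hence
with $\pi^*$ modulo $\hbar^{n+1}$. The result follows by induction.
\end{proof}

\subsection{Induced modules}\label{ss:induced}

\begin{lemma}
The $\fb$--module $f_!V=U\fb\ten_{U\fa}V$ has a unique Drinfeld--Yetter
structure for which $\eta:v\mapsto1\ten v$ is an $f$--map. This map is
\emph{universal}: for every $f':\fb\to\fc$, each $f'f$--map out of $V$ is the
composite of $\eta$ with a unique $f'$--map.

The same holds for $g_!V=B\ten_AV$, where $g:A\to B$ is a morphism of quantised
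enveloping algebras and all modules are admissible.
\end{lemma}

\begin{proof}
Regard $V$ as a $\fb$--comodule through $f$. There is a Drinfeld--Yetter
structure on $U\fb\ten V$ extending this coaction. Indeed, modulo each
$\hbar^n$ it is the module over the double induced from $\fb^*$, and
\eqref{eq:DY} shows inductively that the action of $\fb^*$ comes from a
coaction. Put $\sigma(a,v)=f(a)\ten v-1\ten av$. Applying \eqref{eq:DY} to both
terms gives
\[\pi^*\sigma(a,v)=f(v_{-1})\ten\sigma(a,v_0)-f(a')\ten\sigma(a'',v).\]
By \eqref{eq:DY} again, the closed $\fb$--submodule generated by the image of
$\sigma$ is a subcomodule. So the coaction descends to $f_!V$.

In the quantum case, give $B\ten V$ its usual Drinfeld--Yetter structure, with
coaction
\[b\ten v\longmapsto b_3\,g(v_{-1})S^{-1}(b_1)\ten(b_2\ten v_0).\]
By \eqref{eq:DYq}, the elements $bg(a)\ten v$ and $b\ten av$ have the same image
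in $B\ten g_!V$, so the coaction descends. It is trivial modulo $\hbar$, because
that of $V$ is and $B/\hbar B$ is cocommutative.

In both cases, the universal property holds for maps of modules. By
\eqref{eq:DY} and \eqref{eq:DYq}, compatibility with the coactions can be checked
on generators. This gives uniqueness and universality.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}

(1) The $f$--maps $\eta\ten\eta:V\ten W\to f_!V\ten f_!W$ and $\id:K\to K$ induce
morphisms $f_!(V\ten W)\to f_!V\ten f_!W$ and $f_!K\to K$. Identities and
composites of universal maps are universal, which gives $\id_!\cong\id$ and
$(f'f)_!\cong f'_!f_!$.

Each axiom to be checked is an equality of two morphisms out of an induced
module, so it can be tested after composition with $\eta$. For the associativity
and braiding axioms, it then says that tensor products of $f$--maps commute with
the constraints. For the other axioms, both sides become the same product of
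maps $\eta$. The quantum case is identical.

(2) By Proposition \ref{ss:fmaps}, $\eta:V\to f_!V$ is a $\Uh f$--map
$F_\fa V\to F_\fb f_!V$. It factors through a unique morphism
$\chi_f:(\Uh f)_!F_\fa V\to F_\fb f_!V$. For $W\in\DY^\Phi_\fb$, both
\[\Hom(F_\fb f_!V,F_\fb W)\qquad\text{and}\qquad\Hom((\Uh f)_!F_\fa V,F_\fb W)\]
are the set of $f$--maps $V\to W$, by the same proposition, and $\chi_f$ induces
the identity of this set. Since $F_\fb$ is essentially surjective, $\chi_f$ is
an isomorphism.

Its remaining properties can again be tested on $\eta$. Compatibility with the
oplax structures becomes $J^\fb\circ(\eta\ten\eta)=(\eta\ten\eta)\circ J^\fa$.
Naturality and compatibility with composition, identities and units become
tautologies. \qed

\section{Split embeddings}\label{s:split}

\subsection{Tensoring with a coalgebra}\label{ss:formal}

In a braided category, let
\[(X\ten X')\ten(Y\ten Y')\longrightarrow(X\ten Y)\ten(X'\ten Y')\]
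be the isomorphism built from associativity constraints and $\beta_{Y,X'}^{-1}$.
It makes $\ten$ a tensor functor. We use the following standard consequences of
coherence \cite{JS}, \cite[\S2--3]{Sev}, applied here to the reverse braiding.
\begin{enumerate}
\item[(M1)] The pointwise tensor product of two oplax functors is oplax, and
the associativity constraint is a monoidal transformation between such products.
\item[(M2)] If $G$ is braided oplax, then $G(X\ten Y)\to GX\ten GY$ is a monoidal
transformation of functors of $(X,Y)$.
\item[(M3)] The coproduct of a cocommutative coalgebra is a morphism of
coalgebras.
\end{enumerate}
A coalgebra $L$ is the same as a constant oplax functor. Hence $G(L\ten-)$ is
oplax whenever $G$ is.

\subsection{Restriction in terms of induction}

Let $(i,p)$ be a split embedding of $\fa$ in $\fb$. We treat the classical and
quantum cases together, writing $(A,B)$ for either $(U\fa\fml,U\fb\fml)$ or
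$(\Uh\fa,\Uh\fb)$. Since $i_!$ is braided oplax, $L=i_!K$ is a cocommutative
coalgebra. Its generator $\ell=\eta(1)$ is group--like and $A$--invariant, and
has trivial coaction. Put $T=p_!(L\ten-)$.

\begin{lemma}
The map $x\mapsto[\ell\ten x]$ is an isomorphism $\Res V\to TV$. Under it, the
oplax structure of $T$ is the identity modulo $\hbar$ in the classical case, and
the identity in the quantum case.
\end{lemma}

\begin{proof}
The properties of $\ell$ and the equality $pi=\id$ show that the map commutes
with the action and the coaction. For any $A$--module $W$, it induces the
bijection
\begin{align*}
\Hom_A(TV,W)&=\Hom_B(L\ten V,p^*W)=\Hom_B(L,\Hom_K(V,p^*W))\\
&=\Hom_A(i^*V,i^*p^*W)=\Hom_A(i^*V,W).
\end{align*}
It is therefore invertible.

In the classical case, all constraints are trivial modulo $\hbar$. In the
quantum case, \eqref{eq:DYq} gives $\beta(x\ten\ell)=\ell\ten x$. So the oplax
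structure takes $[\ell\ten x\ten y]$ to $[\ell\ten x]\ten[\ell\ten y]$.
\end{proof}

In particular, $T$ is a tensor functor.

\subsection{Proof of Corollary \ref{co:split}}\label{ss:proofsplit}

Consider split embeddings $\fa\to\fb\to\fc$ with retractions $p:\fb\to\fa$ and
$q:\fc\to\fb$. The universal property gives a morphism
$\gamma:L_{\fa\fc}\to L_{\fa\fc}\ten L_{\fb\fc}$ with $\gamma(\ell)=\ell\ten\ell$,
and an isomorphism $q_!L_{\fa\fc}\cong L_{\fa\fb}$ preserving $\ell$. Define
$w:T_{\fa\fc}V\to T_{\fa\fb}T_{\fb\fc}V$ as the composite
\begin{multline*}
p_!q_!(L_{\fa\fc}\ten V)\xrightarrow{\gamma\ten1}
p_!q_!((L_{\fa\fc}\ten L_{\fb\fc})\ten V)\\
\longrightarrow p_!q_!(L_{\fa\fc}\ten(L_{\fb\fc}\ten V))
\longrightarrow p_!(q_!L_{\fa\fc}\ten q_!(L_{\fb\fc}\ten V)).
\end{multline*}
In the classical case, $w$ is the right--hand side of \eqref{eq:u}. In the
quantum case the associativity constraint is trivial, so $w$ is the identity of
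$\Res V$.

The definitions of $L$, $T$ and $w$ use only the braided categories and the
induction $2$--functor. By Theorem \ref{th:A}, the equivalences $F$ and the
isomorphisms $\chi$ therefore carry their classical versions to their quantum
versions. This yields monoidal isomorphisms
$v_{\fa\fb}:F_\fa T_{\fa\fb}\to\Res F_\fb$ such that
$v_{\fa\fc}=v_{\fb\fc}\circ v_{\fa\fb}\circ w$. As $\chi$ is compatible with
$\eta$, they are given by
\begin{equation}\label{eq:v}
v_{\fa\fb}^{-1}(x)=\big[J^\fb_{L,V}(\ell\ten x)\big].
\end{equation}
Since $F_\fa$ is an equivalence, it follows that $w$ is invertible and monoidal,
and that $u=w^{-1}$ is associative. \qed

\section{Tensor structures on arbitrary restriction functors}\label{s:res}

In this section we prove Theorem \ref{th:B}(1). For use in Section
\ref{s:class}, we work over any commutative $k$--algebra $R$, and treat $\hbar$
as an independent variable. Casimir Lie algebras and their morphisms over $R$
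are defined as in \S\ref{th:B}. Let $\cC(\g)$ be the braided category whose
objects are all $\g$--modules over $R$, whose morphisms are power series in
$\hbar$ of module maps, and whose constraints are those of \S\ref{th:B}.

\subsection{The relative Yang--Baxter equation}

Let $x,y\in\g\ten\g$, and suppose that $y$ is invariant under a subalgebra
containing both legs of $x$. Then
\begin{equation}\label{eq:sum}
\CYB(x+y)=\CYB(x)+\CYB(y)+[x^{12}+x^{21},y^{13}].
\end{equation}
Indeed, among the mixed terms, $[y^{12},x^{13}+x^{23}]$ and
$[x^{12}+x^{13},y^{23}]$ vanish, while $[y^{13},x^{23}]=[x^{21},y^{13}]$. Taking
$x=g(\lambda)$ and $y=\mu$ shows that morphisms are closed under composition.

Put $\rho=\lambda+\frac12(t-f(s))$. This tensor is $f(\h)$--invariant, and
$\rho+\rho^{21}=t-f(s)$. Apply \eqref{eq:sum} to both sides of
$\lambda+\frac12t=\frac12f(s)+\rho$. This shows that \eqref{eq:rYB} is equivalent
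to
\begin{equation}\label{eq:rho}
\CYB(\rho)+[f(s)^{12},\rho^{13}]=0.
\end{equation}
The tensors $\rho$ compose by the same rule as the tensors $\lambda$.

\subsection{A triangular decomposition}\label{ss:tri}

For $x\in\g\ten\g$ and $\xi\in\g^*$, write $x\xi=(\xi\ten1)(x)$. Let $\fd\g$ be
the semidirect product $\g\ltimes\g^*$, where $\g^*$ has the bracket
$[\xi,\eta]=-\ad^*_{t\xi}\eta$. This is the double of the quasi--Lie bialgebra
attached to $(\g,t)$ \cite{Dr2}. It has a nondegenerate invariant form, for which
$\g$ is isotropic, $\langle x,\xi\rangle=\xi(x)$ and
$\langle\xi,\eta\rangle=-\xi(t\eta)$. We make it a Casimir Lie algebra using the
inverse of this form,
\[t_{\fd\g}=c+c^{21}+t,\]
where $c\in\g\ten\g^*$ is the canonical element. The projection
$\varpi:\fd\g\to\g$ is a homomorphism and takes $t_{\fd\g}$ to $t$.

Given a morphism $(f,\lambda):(\h,s)\to(\g,t)$, consider the direct sum of
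Casimir Lie algebras $\fD=\h\oplus\fd\g$. Define
\[e:\h\to\fD,\quad e(y)=y+f(y),\qquad\quad
\wt\rho=c+\rho-(f\ten1)(s)\in\g\ten\fD.\]
Let $\n$ be the set of elements $n(\xi)=\wt\rho\,\xi=\xi+\rho\xi-sf^*\xi$, for
$\xi\in\g^*$.

\begin{lemma}
The submodule $\n$ is a subalgebra normalised by $e(\h)$. Moreover,
$\fD=\g\oplus e(\h)\oplus\n$ and $t_\fD=e(s)+\wt\rho+\wt\rho^{\,21}$.
\end{lemma}

\begin{proof}
The last two assertions follow from the definitions. Since $\wt\rho$ is
$e(\h)$--invariant, $e(\h)$ normalises $\n$. We have
\[[n(\xi),n(\eta)]=\zeta+[\rho\xi,\rho\eta]+[sf^*\xi,sf^*\eta],\qquad
\zeta=\ad^*_{(\rho-t)\xi}\eta-\ad^*_{\rho\eta}\xi.\]
Using $\rho^{21}=t-f(s)-\rho$ and the invariance of $t$, we get, for $z\in\g$,
\begin{align*}
\zeta(z)&=(\xi\ten\eta)\big([1\ten z,\rho-t]-[z\ten1,\rho^{21}]\big)\\
&=(\xi\ten\eta)\big([z\ten1+1\ten z,\rho]+[z\ten1,f(s)]\big).
\end{align*}
By \eqref{eq:rho}, it follows that
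\begin{align*}
\rho\zeta&=(\xi\ten\eta\ten1)\big([\rho^{13}+\rho^{23},\rho^{12}]
+[\rho^{13},f(s)^{12}]\big)\\
&=(\xi\ten\eta\ten1)[\rho^{13},\rho^{23}]=[\rho\xi,\rho\eta].
\end{align*}
The invariance of $\rho$ and $s$ gives
\[sf^*\zeta=(f^*\xi\ten f^*\eta\ten1)[s^{13},s^{12}]=-[sf^*\xi,sf^*\eta].\]
Therefore $[n(\xi),n(\eta)]=n(\zeta)$.
\end{proof}

\subsection{Chains of morphisms}\label{ss:chains}

Fix a chain $\g_0\to\g_1\to\cdots\to\g_N$. Let $f_{kl}$ and $\rho_{kl}$ be the
data of the composite $\g_k\to\g_l$, with $f_{kk}=\id$ and $\rho_{kk}=0$. We
attach some objects to each nonempty set $I$ of indices. To simplify notation,
we write them for $I=\{0,\dots,m\}$:
\begin{gather*}
\fD_I=\g_0\oplus\fd\g_1\oplus\cdots\oplus\fd\g_m,\qquad
\m_I=\g_1\oplus\cdots\oplus\g_m,\qquad
e_I=\sum_{k\geq0}f_{0k}:\g_0\to\fD_I,\\
\wt\rho_I=\sum_{k\geq1}c_k+\sum_{1\leq k\leq l}(1\ten f_{kl})(\rho_{0k})
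+\sum_{0\leq l<k}(f_{lk}\ten1)(\rho_{0l}-t_l)\ \in\m_I\ten\fD_I.
\end{gather*}
In the last two sums, the term indexed by $k,l$ lies in $\g_k\ten\g_l$. Put
$\n_I=\wt\rho_I(\m_I^*)$ and $\q_I=e_I(\g_0)\oplus\n_I$.

\begin{lemma}\hfill
\begin{enumerate}
\item The submodule $\n_I$ is a subalgebra normalised by $e_I(\g_0)$. Moreover,
$\fD_I=\m_I\oplus\q_I$ and $t_{\fD_I}=e_I(t_0)+\wt\rho_I+\wt\rho_I^{\,21}$.
\item If $j\geq1$, then $\q_{I\setminus j}\subset\q_I+\g_j$, where
$\fD_{I\setminus j}$ is regarded as a summand of $\fD_I$.
\item The projection $\Pi:\fD_I\to\fD_{I\setminus0}$, which kills $\g_0$ and
$\g_1^*$, maps $\q_I$ into $\q_{I\setminus0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $m$, the case $m=1$ being Lemma \ref{ss:tri}. Put
$f=f_{m-1,m}$, and let $\varpi:\fD_{I\setminus m}\to\g_{m-1}$ be the projection.
Apply Lemma \ref{ss:tri} to the morphism
$(f\varpi,\lambda_{m-1,m}):\fD_{I\setminus m}\to\g_m$. We obtain the embedding
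$e=1+f\varpi$, and the $e(\fD_{I\setminus m})$--invariant tensor
\[\wt\rho\,'=c_m+\rho_{m-1,m}-(f\ten1)(c_{m-1}+t_{m-1}).\]
Its second legs span a subalgebra $\n'$ normalised by $e(\fD_{I\setminus m})$. We
claim that
\begin{equation}\label{eq:rec}
\wt\rho_I=e(\wt\rho_{I\setminus m})+\wt\rho\,'.
\end{equation}
Expand $e\ten e$ into four terms. The term $1\ten1$ gives
$\wt\rho_{I\setminus m}$, and $1\ten f\varpi$ gives the terms of $\wt\rho_I$ with
$k<l=m$. The term $f\varpi\ten1$, together with the last summand of
$\wt\rho\,'$, gives those with $l<k=m$. Finally, $f\varpi\ten f\varpi$ gives
$f(\rho_{0,m-1})=\rho_{0m}-\rho_{m-1,m}$. This proves \eqref{eq:rec}. Hence
$\n_I=e(\n_{I\setminus m})\oplus\n'$ and $e_I=e\circ e_{I\setminus m}$, and (1)
follows.

(2) The term of $\wt\rho_I$ indexed by $k,l$ depends only on the subchain
$\{0,k,l\}$. So for $\xi\in\m_{I\setminus j}^*$, the elements $\wt\rho_I\xi$ and
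$\wt\rho_{I\setminus j}\xi$ differ by an element of $\g_j$. The same is true of
$e_I(y)$ and $e_{I\setminus j}(y)$.

(3) Substituting $\rho_{0k}=f_{1k}(\rho_{01})+\rho_{1k}$ gives
$\Pi(\wt\rho_I)=e_{I\setminus0}(\rho_{01})+\wt\rho_{I\setminus0}$. As $\Pi$ is the
identity on $\m_I$, it maps $\n_I$ into $\q_{I\setminus0}$. Moreover,
$\Pi\circ e_I=e_{I\setminus0}\circ f_{01}$.
\end{proof}

\subsection{Coinvariants and Verma modules}\label{ss:verma}

Put $\cC=\cC(\bigoplus_{i=0}^N\fd\g_i)$. The projections onto $\fD_I$ and $\g_i$
preserve Casimir tensors, so $\cC(\fD_I)$ and $\cC(\g_i)$ are braided
subcategories of $\cC$.

For $X\in\cC$, let $G_jX=X/\g_jX$, with $\fd\g_j$ acting by zero and the other
summands acting as before. Every term of $t_{\fd\g_j}$ has a leg in $\g_j$. This
has the following consequence.
\begin{enumerate}
\item[(Q)] The quotient map
$X_1\ten\cdots\ten X_n\to G_jX_1\ten\cdots\ten G_jX_n$ commutes with the Casimir
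operators $t^{ab}$, and hence with all constraints.
\end{enumerate}
Thus the $G_j$ are commuting braided oplax endofunctors of $\cC$. Let $G_I$ be
the composite of the $G_j$ for $j\in I\setminus\min I$, that is, the functor of
$\m_I$--coinvariants.

Let $L_I$ be the $\fD_I$--module induced from the trivial $\q_I$--module, and let
$\ell$ be its generator. It is free of rank one over $U\m_I$. By Lemma
\ref{ss:chains}(1), each $t^{ab}$ kills $\ell^{\ten n}$. Therefore
$\ell\mapsto\ell\ten\ell$ makes $L_I$ a cocommutative coalgebra in $\cC$. Parts
(2) and (3) of the lemma give coalgebra morphisms preserving $\ell$,
\begin{equation}\label{eq:faces}
L_{I\setminus j}\xrightarrow{\ \sim\ }G_jL_I\quad(j\in I,\ j\neq\min I),\qquad
L_I\longrightarrow L_{I\setminus\min I}.
\end{equation}
The first is invertible because both sides are free on $\ell$ over
$U\m_{I\setminus j}$.

\subsection{The tensor functors}

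Let $a=\min I<b=\max I$. Define the oplax functor
\[T_I=G_I(L_I\ten-):\cC(\g_b)\longrightarrow\cC(\g_a).\]
Since $L_I$ is free over $U\m_I$, the map $x\mapsto[\ell\ten x]$ is a bijection
$V\to T_IV$. For $y\in\g_a$, the element $e_I(y)-y$ lies in $\m_I$, and $e_I(y)$
kills $\ell$. Hence $y[\ell\ten x]=[\ell\ten f_{ab}(y)x]$. We may thus identify
$T_I$ with $f_{ab}^*$. Its oplax structure is the identity modulo $\hbar$, so
$T_I$ is a tensor functor.

Call $j\in I$ \emph{interior} if $a<j<b$. In that case $G_jV=V$. By (M2) and
\eqref{eq:faces}, the map $G_j(L_I\ten V)\to G_jL_I\ten G_jV$ induces a monoidal
transformation $T_I\to T_{I\setminus j}$, which is the identity on $V$. So $T_I$
is equal to $T_{ab}$ as a tensor functor.

By naturality, the tensor structure of $T_{01}$ is the action of an element
$J_{f,\lambda}\in(U\g_1\ten U\g_1)\fml$. To find its linear term, write
$\wt\rho=\sum x_\alpha\ten n_\alpha$. Then
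$t(x\ten\ell)=\sum n_\alpha x\ten x_\alpha\ell$, and
$[x_\alpha\ell\ten y]=-[\ell\ten x_\alpha y]$. Also, $n_\alpha$ acts on $V$ through
$\varpi$, and $(1\ten\varpi)(\wt\rho)=\rho$. The oplax structure involves one
inverse braiding, so it equals $1+\frac\hbar2\rho^{21}+O(\hbar^2)$. Therefore
\begin{equation}\label{eq:jet}
J_{f,\lambda}=1-\tfrac\hbar2\rho^{21}+O(\hbar^2)
=1+\tfrac\hbar2\lambda-\tfrac\hbar4(t-f(s))+O(\hbar^2).
\end{equation}

\subsection{Composition}\label{ss:comp}

Let $I=I'\cup I''$, where $\max I'=\min I''$ and both sets have at least two
elements. Then $G_I=G_{I'}G_{I''}$. By \eqref{eq:faces}, we have
$G_{I''}L_I=L_{I'}$, and there is a morphism $\gamma:L_I\to L_I\ten L_{I''}$ with
$\gamma(\ell)=\ell\ten\ell$. As in \S\ref{ss:proofsplit}, define
$w_{I',I''}:T_IV\to T_{I'}T_{I''}V$ as the composite
\[G_I(L_I\ten V)\xrightarrow{\Phi\circ(\gamma\ten1)}
G_I(L_I\ten(L_{I''}\ten V))\longrightarrow
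G_{I'}\big(G_{I''}L_I\ten G_{I''}(L_{I''}\ten V)\big).\]

\begin{proposition}\hfill
\begin{enumerate}
\item The transformation $w_{I',I''}$ is a monoidal isomorphism.
\item As an operator on $V$, it is unchanged when an interior index of $I'$ or
$I''$ is deleted.
\item If $I=I_1\cup I_2\cup I_3$ is a decomposition of the same kind, the two
composites $T_I\to T_{I_1}T_{I_2}T_{I_3}$ are equal.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By (M3), $\gamma$ is a morphism of coalgebras. The other two maps are
monoidal by (M1) and (M2). Finally, $w$ is the identity modulo $\hbar$.

(2) The vector $w(x)$ is the class of $\Phi(\ell\ten\ell\ten x)\in
L_I\ten L_{I''}\ten V$. Let $j$ be the deleted index. The algebra $\g_j$ acts
trivially on $V$, and also on $L_{I''}$ if $j$ is interior to $I'$. So the map
to $T_{I'}T_{I''}V$ factors through
\[G_jL_I\ten G_jL_{I''}\ten G_jV=L_{I\setminus j}\ten L_{I''\setminus j}\ten V.\]
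By (Q), the image of $\Phi(\ell\ten\ell\ten x)$ in this module is again
$\Phi(\ell\ten\ell\ten x)$.

(3) Put $L^1=L_I$, $L^2=L_{I_2\cup I_3}$ and $L^3=L_{I_3}$, and omit tensor
signs. The target is a quotient of $L^1(L^2(L^3V))$. The composite which first
splits off $I_1$ is induced by
\[L^1V\to(L^1L^2)V\to L^1(L^2V)\to L^1((L^2L^3)V)\to L^1(L^2(L^3V)).\]
The other composite is induced by
\[L^1V\to(L^1L^3)V\to L^1(L^3V)\to(L^1L^2)(L^3V)\to L^1(L^2(L^3V)).\]
Indeed, its last two steps are defined after applying $G_{I_3}$ to each of
$L^1$, $L^2$ and $L^3V$. They lift as shown by (Q), and because the quotient maps
commute with $\gamma$, as one checks on $\ell$.

Both displayed composites are obtained from the iterated coproduct of $L^1$, the
morphisms $L^1\to L^2\to L^3$ and associativity constraints. They agree by the
coassociativity of $L^1$ in $\cC$ and the pentagon axiom.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}(1)}

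Put $u_{abc}=w_{ab,bc}^{-1}:T_{ab}T_{bc}\to T_{ac}$. By naturality, this is the
action of an element of $1+\hbar U\g_c\fml$, which commutes with $f_{ac}(\g_a)$.
Apply Proposition \ref{ss:comp}(3) to $\{0,1\}\cup\{1,2\}\cup\{2,3\}$, and then
use (2). This gives
\begin{equation}\label{eq:cocycle}
u_{023}\,f_{23}(u_{012})=u_{013}\,u_{123}.
\end{equation}

Write $u(f,g)$ for the element attached to two composable morphisms, and put
$z=u(\id,\id)$, which is central. Taking two adjacent morphisms in
\eqref{eq:cocycle} to be identities gives $u(\id,g)=g(z)$ and $u(f,\id)=z$. Since
$z:T_{\id}T_{\id}\to T_{\id}$ is monoidal, so is $z:T_{\id}\to\id$. This is the
required unit constraint.

The elements $J$ and $u$ are compatible with base change, and with Lie algebra
isomorphisms preserving the Casimir tensors. Now take $R=K$, and identify the two
variables $\hbar$. Then $J$ and $u$ act on topologically free modules.

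It remains to treat $2$--morphisms. For $x\in\hbar\g$, the automorphism
$e^{\ad x}$ preserves $t$. So replacing $(f,\lambda)$ by its image under $e^x$
conjugates $J_{f,\lambda}$ by $e^x\ten e^x=\Delta(e^x)$, which says that $e^x$ is
monoidal. For a chain $\g_0\xrightarrow{f}\g_1\xrightarrow{g}\g_2$, use the
automorphisms $(1,e^{\ad x},e^{\ad g(x)})$ and $(1,1,e^{\ad y})$. They show that
changing the first morphism by $e^x$ conjugates $u$ by $e^{g(x)}$, and that
changing the second by $e^y$ conjugates $u$ by $e^y$. This is the naturality of
$u$. \qed

\section{Classification of tensor functors}\label{s:class}

In this section we prove Theorem \ref{th:B}(2). Enveloping algebras over $K$ are
$\hbar$--adically completed, unless stated otherwise.

\subsection{The equations}

The endomorphisms of the forgetful functor on $\Rep^\Phi\g$ form the algebra
$U\g$, and likewise in several variables. A concrete tensor functor is therefore
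given by a linear map $\theta:\h\to U\g$ and an invertible $J\in U\g^{\ten2}$ for
which the following vanish:
\begin{align*}
Q_1(x,y)&=\theta[x,y]-[\theta x,\theta y],\\
Q_2(x)&=\Delta(\theta x)J-J(\theta x\ten1+1\ten\theta x),\\
Q_3&=\Phi(\hbar t^{12},\hbar t^{23})J^{12,3}J^{12}
-J^{1,23}J^{23}\,\Phi(\hbar\theta(s)^{12},\hbar\theta(s)^{23}).
\end{align*}
The unit constraint is determined by $J$. A monoidal isomorphism is an invertible
$a\in U\g$, and it transforms $(\theta,J)$ into
$(a\theta a^{-1},\Delta(a)J(a\ten a)^{-1})$.

The units of an enveloping algebra over $k$ are scalars. After rescaling we may
thus assume that $J\equiv1$ modulo $\hbar$. Every isomorphism between two such
pairs then satisfies $a\equiv1$.

The co--Hochschild differential is given by
\[da=a\ten1+1\ten a-\Delta(a),\qquad dz=z^{23}-z^{12,3}+z^{1,23}-z^{12}.\]
Let $\Alt$ denote the signed sum over all permutations; it kills coboundaries.
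Modulo $\hbar$, the $1$--cocycles are the elements of $\g$, and every
$2$--cocycle is the sum of a coboundary and an element of $\wedge^2\g$
\cite{Dr2}.

\subsection{Approximate solutions}\label{ss:approx}

We need a twist for pairs $(f,\lambda)$ which are only approximately morphisms.
Let $P=\Hom_K(\h,\g)\oplus\wedge^2\g$. A point $p=(f,\lambda)\in P$ is a morphism
if and only if the following vanish:
\begin{gather*}
D_1(x,y)=f[x,y]-[fx,fy],\qquad D_2(x)=[fx\ten1+1\ten fx,\lambda],\\
D_3=\CYB(\lambda)+\tfrac14\CYB(t)-\tfrac14f(\CYB(s)).
\end{gather*}

\begin{lemma}
There is a series $\wt J(p)=1+\sum_{m\geq1}\hbar^m\wt J_m(p)$, whose coefficients
are polynomial in $p$, with the following properties.
\begin{enumerate}
\item $\wt J_1(p)=\frac12\lambda-\frac14(t-f(s))$, and $\wt J(p)=J_{f,\lambda}$ if
$p$ is a morphism.
\item Suppose that $D_1,D_2,D_3$ vanish at $p$ modulo $\hbar^n$. Then, at
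$(f,\wt J(p))$,
\[Q_2\equiv0\bmod\hbar^{n+1},\qquad Q_3\equiv0\bmod\hbar^{n+2},\qquad
\Alt Q_2\equiv\hbar D_2\bmod\hbar^{n+2}.\]
If moreover $D_1\equiv0\bmod\hbar^{n+1}$, then
$\Alt Q_3\equiv-\hbar^2D_3\bmod\hbar^{n+3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K[P]$ be the ring of polynomial functions on $P$, and let $\mathcal I$ be
the ideal generated by the coordinates of $D_1,D_2,D_3$. Over
$R=K[P]/\mathcal I$ there is a tautological morphism. Section \ref{s:res} gives
it a twist, whose coefficients lie in the tensor product of $R$ with the
uncompleted algebra $U\g^{\ten2}$. Lift these coefficients to $K[P]$, using
\eqref{eq:jet} for the first one. This defines $\wt J$, and (1) follows by base
change.

Expand $Q_2$ and $Q_3$ at $(f,\wt J)$ in the formal variable. All their
coefficients vanish modulo $\mathcal I$, so their values at $p$ are divisible by
$\hbar^n$. It remains to examine the leading coefficients.

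The series $Q_2$ starts in degree $1$, with $[\Delta(fx),\wt J_1]$. Its
antisymmetrisation is $D_2(x)$.

Put $j=\wt J_1$. Since $j\in\g\ten\g$, we have $dj=0$. So $Q_3$ starts in degree
$2$, with
\[\tfrac1{24}\big([t^{12},t^{23}]-[f(s)^{12},f(s)^{23}]\big)
+(j^{13}+j^{23})j^{12}-(j^{12}+j^{13})j^{23}-d\wt J_2.\]
Under $\Alt$, the last factor in each of the two products may be replaced by its
antisymmetric part. After a cyclic permutation of the second product, they
contribute
\[\tfrac12\Alt\big((\lambda^{13}+\lambda^{23})\lambda^{12}\big)=-\CYB(\lambda).\]
The tensor $[t^{12},t^{23}]=-\CYB(t)$ is totally antisymmetric, and the same
holds for $s$. Modulo the coordinates of $D_1$, we have
$[f(s)^{12},f(s)^{23}]=-f(\CYB(s))$. The antisymmetrisation of the leading
coefficient is therefore $-D_3$ modulo these coordinates.
\end{proof}

\subsection{Essential surjectivity}

Let $(\theta,J)$ be a concrete tensor functor with $J\equiv1$ modulo $\hbar$. We
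show by induction on $n$ that, after applying an isomorphism, there is a point
$p=(f,\lambda)$ with
\begin{equation}\label{eq:Hn}
D_1,D_2,D_3\equiv0\bmod\hbar^n,\qquad\theta\equiv f\bmod\hbar^n,\qquad
J\equiv\wt J(p)\bmod\hbar^{n+1}.
\end{equation}
For $n=0$, take $p=0$. Assume \eqref{eq:Hn}. Changing $p$ by a multiple of
$\hbar^n$ preserves it.

\emph{Step 1.} Write $\theta=f+\hbar^n\alpha$. By Lemma \ref{ss:approx}, the
equation $Q_2=0$ gives $d\alpha\equiv0$ modulo $\hbar$. So $\alpha$ takes values
in $\g$ modulo $\hbar$, and we may change $f$ to achieve
$\theta\equiv f\bmod\hbar^{n+1}$. Then $Q_1=0$ gives
$D_1\equiv0\bmod\hbar^{n+1}$.

\emph{Step 2.} Write $J=\wt J(p)+\hbar^{n+1}z$. By the lemma, $Q_3=0$ gives
$dz\equiv0$ modulo $\hbar$. So $z\equiv da+\frac12\mu$ with $a\in U\g$ and
$\mu\in\wedge^2\g$. Apply the isomorphism $1+\hbar^{n+1}a$, and replace $\lambda$
by $\lambda+\hbar^n\mu$. Now $\theta\equiv f\bmod\hbar^{n+1}$ and
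$J\equiv\wt J(p)\bmod\hbar^{n+2}$.

\emph{Step 3.} Write $\theta=f+\hbar^{n+1}\alpha'$ and
$J=\wt J(p)+\hbar^{n+2}z'$. Since $Q_2$ and $Q_3$ vanish at $(\theta,J)$, we have
\[Q_2(f,\wt J(p))\equiv\hbar^{n+1}d\alpha'\bmod\hbar^{n+2},\qquad
Q_3(f,\wt J(p))\equiv\hbar^{n+2}dz'\bmod\hbar^{n+3}.\]
Applying $\Alt$ and the lemma gives $D_2,D_3\equiv0\bmod\hbar^{n+1}$. This proves
\eqref{eq:Hn} for $n+1$.

The successive isomorphisms and the points $p$ converge. In the limit, $p$ is a
morphism, and $(\theta,J)$ is isomorphic to $(f,J_{f,\lambda})$.

\subsection{Full faithfulness}

Let $a$ be an isomorphism from the functor of $p=(f,\lambda)$ to that of
$p'=(f',\lambda')$. Suppose that $a=1+\hbar^nb$ with $n\geq1$. Then
$f'\equiv f\bmod\hbar^n$, and
\begin{equation}\label{eq:gauge}
J_{p'}\equiv J_p-\hbar^ndb\bmod\hbar^{n+1}.
\end{equation}
If $\lambda'\equiv\lambda\bmod\hbar^m$ for some $m<n$, then Lemma
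\ref{ss:approx}(1) gives
$J_{p'}-J_p\equiv\frac\hbar2(\lambda'-\lambda)\bmod\hbar^{m+2}$. Applying $\Alt$ to
\eqref{eq:gauge}, we get $\lambda'\equiv\lambda\bmod\hbar^{m+1}$. By induction,
$p'\equiv p\bmod\hbar^n$.

It follows that $J_{p'}\equiv J_p\bmod\hbar^{n+1}$, so that $db\equiv0$ and
$b\equiv x$ modulo $\hbar$ for some $x\in\g$. Then $ae^{-\hbar^nx}$ is an
isomorphism from the functor of $e^{\hbar^nx}\cdot p$ to that of $p'$, and it is
congruent to $1$ modulo $\hbar^{n+1}$.

Iterating expresses $a$ as a convergent product of exponentials. Hence $a=e^y$
with $y\in\hbar\g$, and the congruences above give $e^y\cdot p=p'$. The element
$y=\log a$ is unique. This completes the proof of Theorem \ref{th:B}. \qed

\subsection{Proof of Corollary \ref{co:criterion}}

Theorem \ref{th:B}(1) shows that (3) implies (1), and (1) clearly implies (2).
A functor as in (2) is isomorphic to that of some morphism $(f',\lambda')$. As the
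isomorphism is scalar modulo $\hbar$, we have $f'\equiv f$. Reducing $\lambda'$
modulo $\hbar$ gives (3).

For the last assertion, put $r_\g=\rho+f(r_\h)$. The map $f$ preserves the
coboundary cobrackets exactly when $\rho$ is $f(\h)$--invariant. In that case,
\eqref{eq:sum} shows that $\CYB(r_\g)=0$ is equivalent to \eqref{eq:rho}. \qed

\section{Quasitriangular Lie bialgebras}\label{s:qt}

In this section we prove Theorem \ref{th:C}, by comparing the constructions of
Sections \ref{s:split} and \ref{s:res}.

\subsection{The functor $E_\g$}

A quasitriangular structure $r_\g$ is the same as a morphism $0\to\g$ with
$\rho=r_\g$. For this morphism, Lemma \ref{ss:tri} says that $(\fd\g,\g,\n)$ is a
Manin triple with canonical element $\wt\rho$. The resulting cobracket on $\g$ is
the coboundary of $\wt\rho$. Applying $\varpi$ shows that it is also the
coboundary of $r_\g$. Thus $\Rep^\Phi\fd\g=\DY^\Phi_\g$, and pullback along
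$\varpi$ is the embedding $\Rep^\Phi\g\subset\DY^\Phi_\g$ of \S\ref{th:C}.

The concrete functor $E_\g$ is given by an algebra homomorphism
$\Uh\g\to U\g\fml$. By (E2), this is the identity modulo $\hbar$, so $E_\g$ is an
equivalence.

\subsection{Factorisation through a split embedding}\label{ss:factor}

Let $f:\h\to\g$ be as in \S\ref{th:C}. Consider the chain $0\to\h\to\g$, with
indices $0,1,2$. By Lemma \ref{ss:chains}(1), $(\fD_{012},\m_{012},\n_{012})$ is a
Manin triple. So $\fc=\m_{012}=\h\oplus\g$ is a Lie bialgebra, whose cobracket is
the coboundary of $\wt\rho_{012}$, and $\Rep^\Phi\fD_{012}=\DY^\Phi_\fc$.

\begin{lemma}\hfill
\begin{enumerate}
\item The projections $\pr_1:\fc\to\h$ and $\pr_2:\fc\to\g$, and the map
$i:\h\to\fc$, $i(y)=(y,f(y))$, are morphisms of Lie bialgebras.
\item For $V\in\Rep^\Phi\g\subset\DY^\Phi_\fc$, the identity is a $\pr_2$--map
from $V\in\DY^\Phi_\fc$ to $V\in\DY^\Phi_\g$.
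\item Let $T_{\h\fc}$ be the functor of Section \ref{s:split} for the split
embedding $(i,\pr_1)$. On $\Rep^\Phi\g$, we have $T_{\h\fc}=T_f$ as tensor
functors, and $u_{0\h\fc}=u_{012}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{j,l\}=\{1,2\}$. The formula for $\wt\rho_I$ gives
\[(\pr_l\ten1)(\wt\rho_{012})\equiv\wt\rho_{0l}\pmod{\g_l\ten\g_j}.\]
Hence $\pr_l$ preserves cobrackets, and the quotient map $X\to G_jX$ is a
$\pr_l$--map. This proves (2), and shows that $(\pr_l)_!$ is given by $G_j$.

By \eqref{eq:rec}, the tensor $\wt\rho_{012}-e(\wt\rho_{01})$ is invariant under
$e(\fd\h)$. Since $i$ is the restriction of $e$ to $\h$, it preserves cobrackets.
This proves (1).

The generator of $L_{12}$ is killed by $i(\h)$, and also by $\n_{012}$, in view of
\eqref{eq:faces}. This gives a morphism $L_{\h\fc}=i_!K\to L_{12}\fml$. It is an
isomorphism, because both sides are free on $\ell$ over $U\g$. In the same way,
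$L_{0\fc}=L_{012}\fml$ and $L_{0\h}=L_{01}\fml$. The two constructions are now
given by identical formulae on modules of the form $V_0\fml$, with $V_0$ a
$\g$--module. These include $U\g\fml$, so (3) follows by naturality.
\end{proof}

\subsection{Proof of Theorem \ref{th:C}}

Let $V\in\Rep^\Phi\g$. By Lemma \ref{ss:factor}(2) and Proposition
\ref{ss:fmaps}, the $\Uh\fc$--module $F_\fc V$ is the pullback of $E_\g V$ along
$\Uh\pr_2$, and the tensor structures agree. Since $\pr_2\circ i=f$, its
restriction to $\Uh\h$ is $(\Uh f)^*E_\g V$. Corollary \ref{co:split} and Lemma
\ref{ss:factor}(3) therefore give a monoidal isomorphism
\[v_f=v_{\h\fc}:E_\h T_f\longrightarrow(\Uh f)^*E_\g.\]

To compare these isomorphisms, let $v_\g\in U\g\fml$ be the element by which
$v_{0\g}$ acts on $\Rep^\Phi\g$. The map $L_{0\fc}\to L_{0\g}$ which preserves
$\ell$ is a $\pr_2$--map. By \eqref{eq:v} and Proposition \ref{ss:fmaps}, the
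isomorphism $v_{0\fc}$ also acts on $V$ by $v_\g$. Equation \eqref{eq:cylinder}
for the split embeddings $0\to\h\to\fc$ now reads
\[v_f=v_\g\,u_{012}\,f(v_\h)^{-1}.\]

Finally, consider a chain $0\to\g_1\xrightarrow{f}\g_2\xrightarrow{g}\g_3$. By
\eqref{eq:cocycle}, and because $u_{123}$ commutes with $gf(\g_1)$,
\begin{align*}
v_g\,g(v_f)&=v_{\g_3}\,u_{023}\,g(u_{012})\,gf(v_{\g_1})^{-1}\\
&=v_{\g_3}\,u_{013}\,u_{123}\,gf(v_{\g_1})^{-1}=v_{gf}\,u_{123}.
\end{align*}
This is the compatibility with composition. For $f=g=\id$, it gives
$v_{\id}=u(\id,\id)$, which is the compatibility with identities. \qed

\end{document}
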